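\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\kt}{{\widetilde k}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\co}{\mathcal O}
\newcommand{\N}{\mathcal N}
\newcommand{\gC}{\mathfrak C}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gr}{\mathfrak r}
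\newcommand{\mm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Uniform mean value theorem]
{The range of uniformity in the mean value theorem for class numbers of paired quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kable and Yukie found the mean value of $h_FR_Fh_{F^*}R_{F^*}$ for
quadratic extensions $F,F^*$ of a number field $k$ which are paired by
a fixed quadratic extension $\kt$. We let $\kt$ vary. We show that
their formula, for $F$ of discriminant up to $X$, is uniform over all
$\kt$ of discriminant up to $D$ if and only if $\log\log D=o(\log X)$,
and we give a uniform error term. Granting a zero-free half-plane for
quadratic Hecke $L$-functions, we show that for $\kt$ with one
ramified prime the exact range is $\log\log D=o(X/\log\log X)$.
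\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $k$ be a number field and $\kt/k$ a quadratic extension. Any other
quadratic extension $F/k$ generates with $\kt$ a biquadratic extension
of $k$, whose third quadratic subextension we call $F^*$. Write
$\Delta_F$, $h_F$ and $R_F$ for the discriminant, class number and
regulator of $F$. Kable and Yukie \cite{KY} found the mean value of
$h_FR_Fh_{F^*}R_{F^*}$ as $F$ varies. In their theorem $\kt$ is fixed
and there is no error term. In this paper we determine exactly how fast
$\kt$ may grow with the length of the average, and we find the size of
the error in the worst case.

The general statements, for any $k$ and with local conditions on $F$,
are Theorems \ref{main} and \ref{lower} and Corollaries \ref{range}
and \ref{hR}. Here we describe them for $k=\Q$.

Let $d$ be the discriminant of $\kt$. For a prime $p$ put
\begin{equation*}
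E'_p(d)=\begin{cases}
1-3p^{-3}+2p^{-4}+p^{-5}-p^{-6} & \text{if $p$ splits in $\kt$},\\
(1+p^{-2})(1-p^{-2}-p^{-3}+p^{-4}) & \text{if $p$ is inert in $\kt$},\\
(1-p^{-1})(1+p^{-2}-p^{-3}+p^{-2j-1}) & \text{if $p^j\,\|\,d$, $j\geq1$}.
\end{cases}
\end{equation*}
(For $p=2$ the last line differs from the value in \cite{KY}; see
Remark \ref{dyadic}.) Let $c_+(d)=16$ and $c_-(d)=4\pi^2$ if $d>0$, and
$c_\pm(d)=8\pi$ if $d<0$. We define
\begin{align*}
M(d)&=|d|^{1/2}\zeta_{\kt}(2)\prod_pE'_p(d),\\
r_\pm(X,d)&=\frac{c_\pm(d)}{M(d)X^2}
\sum_{\substack{[F:\Q]=2,\ F\neq\kt\\ 0<\pm\Delta_F\leq X}}
h_FR_Fh_{F^*}R_{F^*}.
\end{align*}
The theorem of Kable and Yukie is the statement that $r_\pm(X,d)\to1$
as $X\to\infty$ for each fixed $d$.

\begin{thm}\label{simple1}
Let $D=D(X)\geq16$. Then $r_\pm(X,d)\to1$ uniformly for $|d|\leq D$ if
and only if $\log\log D=o(\log X)$.
\end{thm}

\begin{thm}\label{simple2}
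Let $X,D\geq16$ and $t\geq3$, and suppose that
$u=\log X/\log(t\log t)$ is at least $1$. If $|d|\leq D$ and $d$ has at
most $t$ prime factors then, with an absolute constant $c$,
\begin{equation}\label{simple-error}
r_\pm(X,d)=1+O_\ep\Big(\Big(\frac{c}{u\log 2u}\Big)^{u}
+X^{-1/2+\ep}+\frac{\log X\,\log D}{X}\Big).
\end{equation}
\end{thm}

These two theorems are unconditional. The next one uses the following
statement.
\begin{itemize}
\item[(Z)] There is $\sigma_0<1$ such that no Hecke $L$-function of $k$
with a character of order at most two vanishes in $\re(s)>\sigma_0$.
\end{itemize}
For $k=\Q$ this is contained, with $\sigma_0=7/8$, in the main theorem
of \cite{OpenAI}. For every $k$ it is contained in the main theorems of
\cite{CT} and \cite{Liu}. Since these are recent preprints, we treat (Z)
as a hypothesis and mark each use of it.

\begin{thm}\label{simple3}
Assume {\rm(Z)}. Then the last term in \eqref{simple-error} may be
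replaced by $X^{-1}\log\log X\log\log D$. Moreover $r_\pm(X,d)\to1$
uniformly over prime discriminants $d$ with $|d|\leq D$ if and only if
$\log\log D=o(X/\log\log X)$.
\end{thm}

In the form given by Theorem \ref{simple3}, all three error terms are
sharp. The first is attained up to the value of $c$, the second up to
$X^\ep$ and the third up to a constant factor (Theorem \ref{lower}).
The same is true when $k$ is quadratic, and for every $k$ if the sum
over $F$ is smoothed. For the unsmoothed sum with $n=[k:\Q]\geq3$ we
obtain only $X^{-2/(n+2)+\ep}$ as the second term, and we do not claim
that this is best possible. The ranges of uniformity are exact for
every $k$.

The mean value of $h_FR_F$ over quadratic fields was found by Goldfeld
and Hoffstein \cite{GH}, and over a general base field by Datskovsky
\cite{Dats}. Higher moments over $\Q$ were studied by Jutila
\cite{Jutila} and by Granville and Soundararajan \cite{GS}, among
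others. Taniguchi \cite{Tan} treated $h_F^2R_F^2$ for certain families
over a number field. For the unweighted count of quadratic fields there
are estimates uniform in the local conditions; see \cite{Tan2} and its
references. We know of no earlier version of the theorem of \cite{KY}
in which $\kt$ varies.

The proof in \cite{KY} uses a prehomogeneous vector space which depends
on $\kt$. We start instead from the class number formula. Let $\chi$ and
$\eta$ be the characters of $F$ and $\kt$. Over $\Q$ the summand is, up
to bounded factors from the places $2$ and $\infty$,
\[
|d|^{1/2}\,\frac{|\Delta_F|}{\gcd(\Delta_F,d)}\,L(1,\chi)L(1,\chi\eta).
\]
This shows two obstructions to uniformity. First, the greatest common
divisor sifts the fields $F$ by the primes dividing $d$. Sifted sets
deviate from their expected density when $u$ is bounded, which is the
phenomenon exploited by Maier \cite{Maier}. Secondly, a single value
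$L(1,\chi\eta)$ may be as large as $\log\log|d|$ (Littlewood
\cite{Littlewood}, Chowla \cite{Chowla}) and so outweigh all other
terms. We show that there is no further obstruction.

The difficulty is that the average is extremely short. Even the
generalized Riemann hypothesis approximates $L(1,\chi\eta)$ only by an
Euler product whose length is a power of $\log|d|$, and in Theorem
\ref{simple3} this can be nearly exponential in $X$. We proceed in three
steps.
\begin{itemize}
\item[(1)] Average the Euler products truncated at a point which
depends only on $X$.
\item[(2)] Insert the greatest common divisor by a sieve.
\item[(3)] Show that the rest of the Euler product is harmless for all
but boundedly many $F$.
\end{itemize}
Step (1) uses a description of quadratic characters as in Wright
\cite{Wright}. It also needs an analogue over $k$ of Jutila's mean
square estimate \cite{Jutila}, which we deduce from the large sieve of
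Heath-Brown \cite{HB} and Goldmakher--Louvel \cite{GL}. Step (2) uses
the beta sieve of Rosser and Iwaniec \cite{FI}. Step (3) rests on the
principle that a multiplicative function can correlate with only a few
characters; see \cite{BGS} and the pretentious large sieve of \cite{GHS}.

Section \ref{notation} fixes notation and section \ref{review} collects
facts about quadratic characters. In section \ref{plan} we state two
propositions and derive a preliminary estimate from them. Section
\ref{final} contains the main theorems. The two propositions are proved
in sections \ref{meansq}--\ref{large}, and the lower bounds in section
\ref{sec-lower}.

\section{Notation}\label{notation}

We fix a number field $k$ of degree $n$, with $r_1$ real places, $r_2$
complex places and $e_k$ roots of unity. Put
$\gC_k=2^{r_1}(2\pi)^{r_2}h_kR_k/e_k$, and likewise for other fields.
The residue of $\zeta_k(s)$ at $s=1$ is $\gr=|\Delta_k|^{-1/2}\gC_k$.
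We write $\N$ for the absolute norm. A finite place $v$ has prime ideal
$\gp_v$ and norm $q_v=\N\gp_v$. A condition involving $q_v$ is understood
to require that $v$ be finite.

Let $\cX$ and $\cX_v$ be the groups of characters of order at most two
of the idele class group and of $k_v^\times$. If $v$ is finite and not
dyadic then $\cX_v$ has two unramified and two ramified elements. The
norms of the conductors are denoted $C(\chi)$ and $C_v(\theta)$, with
$C_v=1$ at infinite places, and $\cX(N)=\{\chi\mid C(\chi)\leq N\}$.
Quadratic extensions $F/k$ correspond to characters $\chi\neq1$, and
$C(\chi)=\N(\Delta_{F/k})$. The character of $\kt$ is always $\eta$, so
that $F^*$ corresponds to $\chi\eta$. For $a\in k^\times$ let $\kappa_a$
be the character of $k(\sqrt a)$.

For finite $v$ and $\theta\in\cX_v$, let $\theta(v)$ be the value at a
uniformizer if $\theta$ is unramified, and $0$ otherwise. We put
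$\chi(v)=\chi_v(v)$ and extend this multiplicatively to integral ideals.
Let
\begin{gather*}
L_v(\theta)=(1-\theta(v)q_v^{-1})^{-1},\qquad
L(\chi;Y)=\prod_{q_v\leq Y}L_v(\chi_v),\\
\phi(\chi)=\prod_{\chi(v)=0}(1-q_v^{-1}).
\end{gather*}

Local conditions are given by non-empty sets $\Omega_v\subseteq\cX_v$.
We require that $\Omega_v$ have one element if $v$ is infinite, and that
$\Omega_v=\cX_v$ outside a finite set $S$. Enlarging $S$, we assume that
it contains the infinite and dyadic places and that the ring $\co_S$ of
$S$-integers is a principal ideal domain. Let $\one_\Omega$ be the
characteristic function of the $\chi$ with $\chi_v\in\Omega_v$ for all
$v$, and write $F\in\Omega$ for the corresponding fields. Put
$S(Y)=S\cup\{v\mid q_v\leq Y\}$.

We fix a weight $\Phi$ of one of two kinds. In the \emph{sharp case},
$\Phi$ is the characteristic function of $(0,1]$. In the \emph{smooth
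case}, $\Phi\geq0$ is smooth with compact support in $(0,1)$ and
$\int x\Phi(x)\,dx=\frac12$. We put $W(x)=x\Phi(x)$ and
\[
\delta=\begin{cases}\min\{\frac12,\frac2{n+2}\}&\text{in the sharp case},\\
\frac12&\text{in the smooth case}.\end{cases}
\]

Let $\cK(D,t)$ be the set of quadratic extensions $\kt/k$ with
$C(\eta)\leq D$ and at most $t$ ramified finite places. We write
\[
\varrho(u)=\Big(\frac{c}{u\log2u}\Big)^u,\qquad
\Lambda(Q)=\begin{cases}\log\log Q&\text{if (Z) is assumed},\\
\log Q&\text{otherwise}.\end{cases}
\]
The letter $c$ denotes a positive constant and $\ep$ a small positive
number, and both may change from line to line. Constants may depend on
$k$, $S$ and $\Phi$, and implied constants also on $\ep$. \emph{They
never depend on $\kt$.}

\section{A review of quadratic characters}\label{review}

Let $T\supseteq S$ be a finite set of places. The group
$U_T=\co_T^\times/(\co_T^\times)^2$ has order $2^{\#T}$, and
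$a\mapsto\kappa_a$ is injective on it. For
$\theta\in\prod_{v\in T}\cX_v$ put $\theta(a)=\prod_{v\in T}\theta_v(a)$.

\begin{lem}\label{param}
Attach to $\chi\in\cX$ the tuple $\theta=(\chi_v)_{v\in T}$ and the
product $\gd$ of the primes outside $T$ at which $\chi$ ramifies. This
is a bijection onto the pairs $(\theta,\gd)$, with $\gd$ square free and
prime to $T$, such that $\theta(a)\kappa_a(\gd)=1$ for all $a\in U_T$.
\end{lem}
\begin{proof}
As $\co_T$ is a principal ideal domain, the idele class group is the
quotient of $\prod_{v\in T}k_v^\times\times\prod_{v\notin T}\co_v^\times$
by $\co_T^\times$. For $v\notin T$ the group $\co_v^\times$ has one
character of order two, and its value at $a$ is $\kappa_a(v)$.
\end{proof}

In particular $\#\cX(N)\ll N$. Suppose that
$g(\chi)=\prod_{v\in T}g_v(\chi_v)$ for some functions $g_v$ on $\cX_v$.
Orthogonality on $U_T$ gives, for $\re(s)>1$,
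\begin{equation}\label{poisson}
\sum_{\chi\in\cX}g(\chi)C(\chi)^{-s}
=\sum_{a\in U_T}\ \prod_{v\in T}\widehat g_v(a,s)
\prod_{v\notin T}(1+\kappa_a(v)q_v^{-s}),
\end{equation}
where $\widehat g_v(a,s)=\frac12\sum_{\theta\in\cX_v}
g_v(\theta)\theta(a)C_v(\theta)^{-s}$.

Let $\|\cdot\|_N$ denote the $\ell^2$ norm with respect to $\psi\in\cX(N)$.

\begin{lem}\label{largesieve}
If $M,N\geq1$ and $|c_\gn|\leq1$ then
\[
\Big\|\sum_{\N\gn\leq M}c_\gn\psi(\gn)\Big\|_N
\ll(MN)^\ep(M+N)^{1/2}M^{1/2}.
\]
\end{lem}
\begin{proof}
By \cite[Theorem 1.1 and section 2]{GL} there is an ideal $\gc$ with the
following properties. To each square free $\gb$ prime to $\gc$ is
attached a character $\chi_\gb\in\cX$ whose conductor is $\gb$ times a
divisor of $\gc$. The matrix $(\chi_\gb(\gn))$, indexed by square free
ideals prime to $\gc$ with $\N\gb\leq N$ and $\N\gn\leq M$, has operator
norm $O((MN)^\ep(M+N)^{1/2})$.

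Each $\psi\in\cX(N)$ equals $\psi_0\chi_\gb$, where $\N\gb\leq N$ and
$\psi_0$ lies in the finite set of characters unramified at all primes
not dividing $\gc$. This proves the lemma for sums over square free $\gn$
prime to $\gc$. In general write $\gn=\gn_0\gn_1\gn_2^2$, with
$\gn_0\gn_1$ square free, $\gn_0\mid\gc$ and $\gn_1$ prime to $\gc$. The
triangle inequality in $\gn_0$ and $\gn_2$ costs a factor $O(\log 2M)$.
\end{proof}

We use two forms of the prime ideal theorem. Let $Q\geq16$. For all
$\psi\neq1$ in $\cX(Q)$, with at most one exception,
\begin{equation}\label{pnt}
\sum_{q_v\leq x}\psi(v)\log q_v\ll x\exp(-c\sqrt{\log x})
\qquad\text{if }\log x\geq(\log Q)^3.
\end{equation}
See \cite[Theorems 5.13 and 5.35]{IK}, and \cite{Weiss} for the
Landau--Page theorem over $k$. Under (Z) the explicit formula gives,
with no exception,
\begin{equation}\label{pntZ}
\sum_{q_v\leq x}\psi(v)\log q_v\ll x^{1-c}(\log Q)^2\qquad(x\geq2).
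\end{equation}

\begin{lem}\label{L1}
Let $Q,X\geq16$ and $1\neq\psi\in\cX(Q)$.
\begin{itemize}
\item[(1)] If $\log Y\geq(\log X+\Lambda(Q))^3$ then
\[
\sum_{q_v>Y}\psi(v)q_v^{-1}\ll X^{-10},\qquad
L(1,\psi)=L(\psi;Y)(1+O(X^{-10})).
\]
Here one $\psi$, depending only on $Q$, may have to be excluded. Under
{\rm(Z)} none is excluded.
\item[(2)] $L(1,\psi)\ll\Lambda(Q)\phi(\psi)$.
\item[(3)] Under {\rm(Z)}, $L(1,\psi)\asymp L(\psi;\sqrt{\log Q})$.
\end{itemize}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{pnt} or \eqref{pntZ} by partial summation.

Under (Z), \eqref{pntZ} also gives
$L(1,\psi)\asymp L(\psi;(\log Q)^A)$ for some constant $A$. By Mertens'
theorem this then holds for each fixed $A>0$, which gives (3). Taking
$A=1$ gives (2), since $\psi$ ramifies at no more than $2\log Q$ finite
places.

Without (Z), the Hadamard factorization shows that
\[
-(L'/L)(s,\psi)\leq\tfrac12\log Q+O(1)\qquad(1\leq s\leq2).
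\]
With $s_0=1+1/\log Q$ we therefore have
\[
L(1,\psi)\ll L(s_0,\psi)\leq\zeta_k(s_0)\prod_{\psi(v)=0}(1-q_v^{-s_0})
\ll\phi(\psi)\log Q .
\]
The last step uses $q_v^{-1}-q_v^{-s_0}\leq\log q_v/\log Q$.
\end{proof}

\section{A preliminary estimate and the plan of its proof}\label{plan}

In this section and in sections \ref{meansq}--\ref{large}, $X$ is large,
$D\geq16$, $t\geq3$ and $\kt\in\cK(D,t)$. We put
\[
z=t\log t,\qquad u=\frac{\log X}{\log z},\qquad y=\exp\big((5\log X)^3\big),
\]
and assume that $u\geq1$. For a function $g$ on $\cX$ let
\[
\Sigma(g)=\sum_{\chi\in\cX}W(C(\chi)/X)\,g(\chi).
\]
If $g$ is given by local factors $g_v$, we define
\[
\mm_v(g_v)=\tfrac12(1-q_v^{-1})\sum_{\theta\in\cX_v}
\frac{g_v(\theta)}{C_v(\theta)},\qquad
\mm(g)=\tfrac12\gr\prod_v\mm_v(g_v).
\]
The factor $1-q_v^{-1}$ is omitted at infinite places, and $g_v=1$
wherever no factor is specified.

For finite $v$ and $\theta\in\cX_v$ put
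\begin{align*}
w_v(\theta)&=\Big(\frac{C_v(\theta\eta_v)}{C_v(\theta)C_v(\eta_v)}\Big)^{1/2},\\
f_v(\theta)&=\one_{\Omega_v}(\theta)\,w_v(\theta)L_v(\theta)L_v(\theta\eta_v).
\end{align*}
For infinite $v$ put $f_v=\one_{\Omega_v}$. Note that $w_v(\theta)\leq1$,
with equality unless $\theta$ and $\eta_v$ are both ramified. Let
$w(\chi)=\prod_vw_v(\chi_v)$ and
\[
f(\chi)=\one_\Omega(\chi)w(\chi)L(1,\chi)L(1,\chi\eta),\qquad
f^\flat(\chi)=\prod_{v\in S(y)}f_v(\chi_v),
\]
where we agree that $f(1)=f(\eta)=0$. We regard the $f_v$ as the local
factors of $f$. By Mertens' theorem, $0\leq f^\flat\ll(\log X)^6$.

If $F\in\Omega$ corresponds to $\chi\neq\eta$ then
$|\Delta_F|=\Delta_k^2C(\chi)$, and the class number formula gives
\begin{equation}\label{cnf}
\gC_F\gC_{F^*}=|\Delta_k|\,\gC_k^2\,C(\eta)^{1/2}\,C(\chi)f(\chi).
\end{equation}
Our task is thus to estimate $\Sigma(f)$.

For $v\notin S$ we have
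\begin{equation}\label{fv}
f_v(\theta)=\begin{cases}
1+(1+\eta(v))\theta(v)q_v^{-1}+O(q_v^{-2})&\text{if }\theta(v)\neq0,\\
1&\text{if }\theta(v)=0\neq\eta(v),\\
(q_v\pm1)^{-1}&\text{if }\theta(v)=0=\eta(v).
\end{cases}
\end{equation}
So $\mm_v(f_v)$ is $1+O(q_v^{-2})$ if $\eta_v$ is unramified, and
$1-q_v^{-1}+O(q_v^{-2})$ otherwise. At each place there are finitely many
possible values, all positive. Hence
\begin{equation}\label{msize}
\mm(f)\asymp\phi(\eta)\gg\frac1{\log t}\geq\frac1{\log X},\qquad
\mm(f^\flat)=\mm(f)\big(1+O(t/y)\big).
\end{equation}

\begin{lem}\label{single}
For $X\geq16$ and $\chi\in\cX(X)$ we have
$f(\chi)\ll\Lambda(X)\Lambda(DX)\,\mm(f)$.
\end{lem}
\begin{proof}
If $\eta$ is ramified at $v$ and $\chi\eta$ is not, then
$w_v(\chi_v)=C_v(\eta_v)^{-1}\leq1-q_v^{-1}$. Thus
$w(\chi)\phi(\chi\eta)\leq\phi(\eta)$. Now apply Lemma \ref{L1}(2) to
$\chi$ and $\chi\eta$.
\end{proof}

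The following two propositions are proved in sections \ref{sieve} and
\ref{large} respectively.

\begin{prop}\label{small}
$\Sigma(f^\flat)=\mm(f)X\big(1+O(\varrho(u)+X^{-\delta+\ep})\big)$.
\end{prop}

\begin{prop}\label{tail}
There is a set $\cB$ of $O(1)$ characters such that
\[
\sum_{\chi\in\cX(X)\setminus\cB}|f(\chi)-f^\flat(\chi)|
\ll X^{1/2+\ep}\Lambda(D)^\ep.
\]
\end{prop}

\begin{thm}\label{prelim}
There is a set $\cB$ of $O(1)$ characters, which may be required to
contain any one given character, such that
\[
\frac1{\mm(f)X}\sum_{\chi\notin\cB}W(C(\chi)/X)f(\chi)
=1+O\big(\varrho(u)+X^{-\delta+\ep}\Lambda(D)^\ep\big).
\]
\end{thm}
\begin{proof}
Add the given character to the set in Proposition \ref{tail}. Removing
$\cB$ from $\Sigma(f^\flat)$ changes it by $O((\log X)^6)$. The result
follows from the two propositions and \eqref{msize}.
\end{proof}

\section{The uniform mean value theorem}\label{final}

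We define
\begin{align*}
\mathcal M(\kt)&=2^{-(r_1+r_2+1)}|\Delta_\kt/\Delta_k|^{1/2}\,\gC_k^3
\prod_{v\text{ finite}}\mm_v(f_v),\\
\cR(X,\kt)&=\frac1{\mathcal M(\kt)X^2}\sum_{F\in\Omega,\ F\neq\kt}
\gC_F\gC_{F^*}\,\Phi\big(\N(\Delta_{F/k})/X\big).
\end{align*}
By \eqref{cnf}, $\cR(X,\kt)=\Sigma(f)/(\mm(f)X)$.

\begin{thm}\label{main}
Let $X,D\geq16$, $t\geq3$ and $u=\log X/\log(t\log t)\geq1$. For all
$\kt\in\cK(D,t)$,
\[
\cR(X,\kt)=1+O\Big(\varrho(u)+X^{-\delta+\ep}
+\frac{\Lambda(X)\Lambda(D)}X\Big).
\]
\end{thm}
\begin{proof}
For bounded $X$ this follows from Lemma \ref{single}. For large $X$ we
use Theorem \ref{prelim} and restore the terms in $\cB$ by Lemma
\ref{single}, noting that $\Lambda(DX)\leq\Lambda(D)+\log X$. The term
$X^{-\delta+\ep}\Lambda(D)^\ep$ is at most $X^{-\delta+3\ep}$ if
$\Lambda(D)\leq X^2$, and at most $\Lambda(D)/X$ otherwise.
\end{proof}

Let $\cE(X,D,t)$ be the largest value of $|\cR(X,\kt)-1|$ for
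$\kt\in\cK(D,t)$, or $0$ if this set is empty. The next theorem, proved
in section \ref{sec-lower}, exhibits each of the three error terms.

\begin{thm}\label{lower}
\begin{itemize}
\item[(1)] There is an absolute constant $c'>0$ such that, for each fixed
$u>1$ and $t=\log D=X^{1/u}$,
\[
\liminf_{X\to\infty}\cE(X,D,t)\geq\Big(\frac{c'}{u\log2u}\Big)^u.
\]
\item[(2)] Assume {\rm(Z)}. If $X$ is large and
$\log\log D\geq X^{1-\delta/2}$, then some $\kt\in\cK(D,1)$ satisfies
\[
\cR(X,\kt)\geq1+c\,X^{-1}\log\log X\log\log D.
\]
\item[(3)] Assume {\rm(Z)}. If $X$ is large and
$\log\log D=500(\log X)^3$, then $\cE(X,D,1)\gg X^{-1/2-\ep}$.
\end{itemize}
\end{thm}

\begin{cor}\label{range}
Let $D\geq16$ and $t$ be functions of $X$, and let $X\to\infty$.
\begin{itemize}
\item[(1)] $\cE(X,D,\infty)\to0$ if and only if $\log\log D=o(\log X)$.
\item[(2)] Assume {\rm(Z)} and let $1\leq t\leq\log D$. Then
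$\cE(X,D,t)\to0$ if and only if
\[
\log t=o(\log X)\quad\text{and}\quad\log\log D=o(X/\log\log X).
\]
\end{itemize}
\end{cor}
\begin{proof}
The conditions are sufficient by Theorem \ref{main}, applied with
$2\log D$ or $\max\{t,3\}$ in place of $t$. For necessity, note that $\cE$
is non-decreasing in $D$ and $t$. If the condition in (1), or the first
condition in (2), fails, then for some fixed $u>1$ we have
$\min\{t,\log D\}\geq X^{1/u}$ along a sequence of $X$, and Theorem
\ref{lower}(1) applies. If the second condition in (2) fails, then
Theorem \ref{lower}(2) applies.
\end{proof}

The number $\gc_\infty=2^{r_1(F)+r_1(F^*)}(2\pi)^{r_2(F)+r_2(F^*)}$ is
the same for all $F\in\Omega$.

\begin{cor}\label{hR}
Theorems \ref{main} and \ref{lower} and Corollary \ref{range} remain true
if $\gC_F\gC_{F^*}$ is replaced by
$\gc_\infty e_k^{-2}h_FR_Fh_{F^*}R_{F^*}$ in the definition of $\cR$.
\end{cor}
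\begin{proof}
Each term is multiplied by $e_Fe_{F^*}e_k^{-2}$, which is bounded and at
least $1$. Only finitely many quadratic extensions of $k$ contain new
roots of unity, so only $O(1)$ terms change. By Lemma \ref{single},
$\cR$ increases by $O(\Lambda(X)\Lambda(DX)/X)$. This is acceptable in
Theorem \ref{main} and negligible in parts (1) and (3) of Theorem
\ref{lower}. In part (2) an increase only helps.
\end{proof}

Now let $k=\Q$, with no conditions at finite places, so that $\gC_k=1$
and $e_k=2$. Write $\mm_p(f_p)=(1-p^{-1})(a+b)$, where $a$ and $b$ come
from the unramified and ramified characters. Then
$a=(1+p^{-2})(1-p^{-2})^{-2}$ if $p$ splits in $\kt$, and
$a=(1-p^{-2})^{-1}$ otherwise. The group $\cX_2$ has two characters of
conductor $4$ and four of conductor $8$. So $b=p^{-1}$ for all
$p\nmid d$. If $p^j\,\|\,d$ then
\[
b=p^{-2j}(1-p^{-2})^{-1}+b',\qquad
b'=0,\ \tfrac18,\ \tfrac5{32}\quad\text{for }j=1,2,3.
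\]
In each case $\mm_p(f_p)$ is $E'_p(d)$ times the Euler factor of
$\zeta_\kt(2)$ at $p$. Hence $\mathcal M(\kt)=M(d)/4$. Also
$\gc_\infty=c_\pm(d)$, so Corollary \ref{hR} gives Theorems
\ref{simple1}--\ref{simple3}.

\begin{rem}\label{dyadic}
At non-dyadic places our densities agree with Table 1 of \cite{KY}.
Suppose that $v$ is dyadic and $C_v(\eta_v)=q_v^j>1$. Then Table 2 of
\cite{KY} differs from our values at the two characters $\theta$ with
$\theta\eta_v$ unramified. In particular it makes the density of
$\chi_v=\eta_v$ equal to $q_v^{-2j-2\lfloor j/2\rfloor}$ times that of
$\chi_v=1$, whereas our ratio is $q_v^{-2j}$.

The symmetry between $F$ and $F^*$ confirms our value. Take $k=\Q$ and
$\kt=\Q(\sqrt2)$, so that $j=3$. The map $F\mapsto F^*$ is a bijection
from the real fields $F\neq\kt$ with $\chi_2=\eta_2$ to the real fields
in which $2$ splits. It preserves the summand and divides the
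discriminant by $8$. So the ratio is $2^{-6}$ and not $2^{-8}$.
\end{rem}

\section{Mean values of truncated Euler products}\label{meansq}

For $\psi\in\cX$ and $x>0$ let
\[
V_\psi(x)=\sum_\gn\psi(\gn)W(\N\gn/x)-\tfrac12\gr x\,\one_{\psi=1}.
\]
It is essential that the next bound contain no factor $N^\ep$.

\begin{lem}\label{jutila}
For $N,x\geq1$ we have $\|V_\psi(x)\|_N\ll N^{1/2}x^{1-\delta+\ep}$.
\end{lem}
\begin{proof}
Suppose first that $N\leq x^{16}$. In the smooth case put $H=1$ and
$W_1=W$. In the sharp case put
\[
H=x^{2/(n+2)},\qquad W_1(\xi)=\int W(\xi e^{\tau/H})K(\tau)\,d\tau,
\]
where $K\geq0$ is a fixed smooth function supported in $[0,1]$ with
integral $1$. In both cases the Mellin transform satisfies
\[
\widetilde W_1(s)\ll_j(1+|s|)^{-1}(1+|s|/H)^{-j}
\qquad(-\tfrac12\leq\re(s)\leq2).
\]
In the sharp case, replacing $W$ by $W_1$ and $\frac12$ by
$\widetilde W_1(1)$ changes $V_\psi(x)$ by $O(x^{1+\ep}/H)$.

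By Mellin inversion and the functional equation, the new $V_\psi(x)$ is
\[
\frac1{2\pi i}\int_{(-\ep)}\Gamma_\psi(s)C(\psi)^{1/2-s}
\sum_\gn\frac{\psi(\gn)}{\N\gn^{1-s}}\,\widetilde W_1(s)x^s\,ds.
\]
Here $\Gamma_\psi(s)$ is holomorphic and
$O((1+|s|)^{n(1/2-\re(s))})$ for $-\ep\leq\re(s)\leq\frac12$. For the
terms with $\N\gn\leq N$ we move the contour to $\re(s)=\frac12$. There
their sum has norm $O(N^{1/2+\ep})$, by Lemma \ref{largesieve} applied to
dyadic ranges. On $\re(s)=-\ep$ the sum of the other terms has norm
$O(1)$, by the same lemma with $\ep/4$ for $\ep$. So the integral has
norm
\[
\ll N^{1/2+\ep}\big(x^{1/2}\log2H+H^{n/2+n\ep}\big).
\]
In the sharp case $H^{n/2}=x/H=x^{n/(n+2)}$. This proves the lemma for
$N\leq x^{16}$, and in particular it bounds $V_1(x)$.

Now let $N>x^{16}$, and let $\gl$ be an integral ideal which is not a
square. Apply \eqref{poisson} to $g(\psi)=\psi(\gl)$, with $T$ the union
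of $S$ and the places dividing $\gl$. If $\ord_v\gl$ is odd then
$\widehat g_v(1,s)=0$, so the term $a=1$ vanishes. In each other term the
product over $v\notin T$ is $L(s,\kappa_a)/\zeta_k(2s)$ with the factors
at $T$ removed, and $C(\kappa_a)\ll\N\gl$. By the convexity bound, the
whole series is holomorphic and $O(\N\gl\,|s|^n)$ for
$\re(s)\geq\frac34$. Therefore
\[
\sum_{\psi\in\cX}\psi(\gl)e^{-C(\psi)/N}\ll\N\gl\cdot N^{3/4}.
\]
If $\gl$ is a square, this sum is $O(N)$. There are $O(x\log2x)$ pairs of
ideals of norm at most $x$ whose product is a square. Expanding the
square, we find
\[
\sum_{\psi\in\cX}e^{-C(\psi)/N}\Big|\sum_\gn\psi(\gn)W(\N\gn/x)\Big|^2
\ll Nx\log2x+x^4N^{3/4}\ll Nx\log 2x.
\]
Together with the bound for $V_1(x)$, this completes the proof.
\end{proof}

\begin{defn}\label{admissible}
Let $A\geq1$ be a constant and $\ga$ a product of distinct primes in
$S(y)\setminus S$. A function $g=\prod_{v\in S(y)}g_v$ is
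\emph{admissible of level $\ga$} if the following hold.
\begin{itemize}
\item[(1)] If $v\in S$ then $|g_v|\leq A$.
\item[(2)] If $v\notin S$ and $v\nmid\ga$ then $g_v(\theta)=1$ for
ramified $\theta$. For unramified $\theta$,
$g_v(\theta)=g_v^++g_v^-\theta(v)$, where $|g_v^+-1|\leq Aq_v^{-2}$ and
$|g_v^-|\leq Aq_v^{-1}$.
\item[(3)] If $v\mid\ga$ then $g_v(\theta)=0$ for unramified $\theta$.
The other two values lie in $[0,1]$ and differ by at most $Aq_v^{-1}$.
\end{itemize}
\end{defn}

Let $\omega(\ga)$ be the number of prime factors of $\ga$.

\begin{prop}\label{typeI}
If $g$ is admissible of level $\ga$ then, uniformly for
$1-\delta+\ep\leq\sigma\leq1$,
\[
\Sigma(g)=\mm(g)X+O\big(2^{\omega(\ga)}(X/\N\ga)^\sigma(\log X)^{A'}\big),
\]
where $A'$ depends only on $A$.
\end{prop}
\begin{proof}
We use \eqref{poisson} with $T=S(y)$, and write the term with
$\kappa_a=\psi$ as $\N\ga^{-s}G_\psi(s)L(s,\psi)$. Consider the Euler
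factor of $G_\psi$ at $v\notin S$, taking $g_v^+=1$ if $v\notin T$.

If $\psi$ is unramified at $v$ then $\ord_va$ is even. So $\theta(a)=1$
for unramified $\theta$, and $\theta(a)=\psi(v)$ for ramified $\theta$.
For $v\nmid\ga$ the factor is
\[
(g_v^++\psi(v)q_v^{-s})(1-\psi(v)q_v^{-s})
=g_v^++(1-g_v^+)\psi(v)q_v^{-s}-q_v^{-2s}.
\]
For $v\mid\ga$ it is $1-\psi(v)q_v^{-s}$ times a constant of modulus at
most $1$.

If $\psi$ is ramified at $v$ then $\ord_va$ is odd. The two unramified
characters take opposite values at $a$, and so do the two ramified ones.
The factor is then a constant of modulus at most $A/q_v$, whether or not
$v\mid\ga$.

Put $\beta(\psi)=\prod_{v\notin S,\,\psi(v)=0}A/q_v$. It follows that the
coefficients of $G_\psi(s)=\sum_jG_{\psi,j}j^{-s}$ are bounded in modulus
by those of $\beta(\psi)G(s)$, where
\[
G(s)=G_S(s)\prod_{v\notin S}(1+Aq_v^{-2}+Aq_v^{-2-s}+q_v^{-2s})
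\prod_{v\mid\ga}(1+q_v^{-s})
\]
and $G_S$ is a fixed Dirichlet polynomial with non-negative coefficients.
As $\sigma\geq\frac12+\ep$, we have $G(\sigma)\ll2^{\omega(\ga)}$. Also
$\mm(g)=\frac12\gr\,G_1(1)/\N\ga$. Comparing coefficients in
\eqref{poisson} gives
\[
\Sigma(g)-\mm(g)X=\sum_\psi\sum_{j\geq1}G_{\psi,j}\,
V_\psi\Big(\frac X{j\,\N\ga}\Big).
\]

So it suffices to prove that
$\sum_\psi\beta(\psi)|V_\psi(x)|\ll x^\sigma(\log X)^{A'}$ for all $x>0$,
where $\psi$ runs over the $\kappa_a$ with $a\in U_T$. For $x<1$ only
$\psi=1$ contributes, and the bound is clear. Let $x\geq1$ and
$b=1+1/\log y$. Summing Lemma \ref{jutila} over dyadic ranges gives
\[
\sum_\psi|V_\psi(x)|^2C(\psi)^{-b}\ll x^{2\sigma}\log y.
\]
At most $\#U_S$ of our $\psi$ have a given set of ramified places
outside $S$, and these places have $q_v\leq y$. Thus
\[
\sum_\psi\beta(\psi)^2C(\psi)^b\ll\prod_{q_v\leq y}(1+eA^2q_v^{-1})
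\ll(\log y)^{eA^2}.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{The sieve at the ramified places}\label{sieve}

The function $f^\flat$ is not admissible, because of the last line of
\eqref{fv}. In this section we deal with the places ramified in $\kt$ and
prove Proposition \ref{small}.

\begin{lem}\label{rankin}
Let $Z\geq3$ and let $P$ be a set of $O(Z/\log Z)$ finite places. For
$0<\alpha\leq\frac12$ and $1<Z_1\leq Z$,
\[
\sum_{v\in P,\ q_v\geq Z_1}q_v^{\alpha-1}\leq
\log\frac{\log Z}{\log Z_1}+O\Big(\frac{Z^\alpha}{\alpha\log Z}\Big).
\]
\end{lem}
\begin{proof}
The places with $q_v>Z$ contribute $O(Z^\alpha/\log Z)$. For the others
we use Mertens' theorem, together with the following consequence of
Chebyshev's bound:
\[
\sum_{q_v\leq Z}\frac{q_v^\alpha-1}{q_v}
=\int_0^\alpha\sum_{q_v\leq Z}\frac{\log q_v}{q_v^{1-\tau}}\,d\tau
\ll\int_0^\alpha\frac{Z^\tau-1}\tau\,d\tau\ll\frac{Z^\alpha}{\alpha\log Z}.
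\qedhere
\]
\end{proof}

The next result is a form of the fundamental lemma for the beta sieve
\cite{FI}. We include the proof because we need the precise error term.
Given numbers $\xi_v$, we write $\xi_\ga=\prod_{v\mid\ga}\xi_v$.

\begin{lem}\label{fundamental}
Let $P$ be a set of places with $q_v\leq Z$, and let $\nu\geq11$ satisfy
$\nu\log\nu\leq Z^{1/2}$. There are sets $\cD^\pm$ of products of
distinct primes in $P$, all of norm at most $Z^\nu$, such that
\[
\sum_{\ga\in\cD^-}\mu(\ga)\xi_\ga\leq\prod_{v\in P}(1-\xi_v)
\leq\sum_{\ga\in\cD^+}\mu(\ga)\xi_\ga
\]
whenever $0\leq\xi_v\leq1$. If $0\leq\xi_v\leq q_v^{-1}$ for all $v$, then
both sums equal $(1+O(\varrho(\nu)))\prod_{v\in P}(1-\xi_v)$.
\end{lem}
\begin{proof}
Order $P$ totally, compatibly with the norm. Write
$\ga=\gp_{v_1}\cdots\gp_{v_r}$ with $v_1>\dots>v_r$, and put
$q_j=q_{v_j}$. Consider the condition
\[
(*_j)\qquad q_1\cdots q_j\cdot q_j^{10}\leq Z^\nu,
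\]
which always holds for $j=1$. Let $\cD^+$ (resp.\ $\cD^-$) consist of the
$\ga$ which satisfy $(*_j)$ for all odd (resp.\ even) $j\leq r$. Let
$\partial^\pm$ consist of the $\ga\notin\cD^\pm$ with
$\ga/\gp_{v_r}\in\cD^\pm$. Iterating the identity
$\prod_v(1-\xi_v)=1-\sum_v\xi_v\prod_{v'<v}(1-\xi_{v'})$ gives
\[
\sum_{\ga\in\cD^\pm}\mu(\ga)\xi_\ga=\prod_{v\in P}(1-\xi_v)
\pm\sum_{\ga\in\partial^\pm}\xi_\ga\prod_{v<v_r}(1-\xi_v).
\]
This proves the inequalities. If $\ga\in\cD^\pm$ and $j\leq r$, then
$(*_j)$ or $(*_{j-1})$ holds, so $q_1\cdots q_{j-1}q_j^{10}\leq Z^\nu$.
Thus $\ell_j=\log(Z^\nu/q_1\cdots q_j)$ satisfies
$\ell_j\geq\frac9{10}\ell_{j-1}$, and in particular $\N\ga\leq Z^\nu$.

If $\ga\in\partial^\pm$ then $\N\ga>Z^{\nu-10}$ and
$11\log q_r>\ell_{r-1}\geq(\frac9{10})^{r-1}\nu\log Z$. Hence
$\log q_r\geq e^{-r/9}\log Z$. Now suppose that $\xi_v\leq q_v^{-1}$, and
define $\alpha$ by $Z^\alpha=\nu\log\nu$. Then
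\[
\xi_\ga\leq Z^{-\alpha(\nu-10)}\N\ga^{\alpha-1},\qquad
\prod_{v<v_r}(1-\xi_v)\ll e^{r/9}\prod_{v\in P}(1-\xi_v).
\]
By Lemma \ref{rankin}, the relative error is
\[
\ll(\nu\log\nu)^{10-\nu}\sum_{r\geq1}e^{r/9}\,\frac{(r/9+O(\nu))^r}{r!}.
\]
Since $x^r/r!\leq3^{-r}e^{3x}$ and $e^{4/9}<3$, the last sum is
$e^{O(\nu)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Let $P$ be the set of $v\in S(y)\setminus S$ which ramify in $\kt$. Then
$\#P\leq t\leq2z/\log z$. For $v\in P$ put $\xi_v(\theta)=1-f_v(\theta)$
if $\theta$ is ramified, and $\xi_v(\theta)=0$ otherwise. Let $f^\circ$ be
obtained from $f^\flat$ by changing $f_v(\theta)$ to $1$ whenever
$v\in P$ and $\theta$ is ramified. Then $f^\circ\geq0$ and
\begin{equation}\label{factor}
f^\flat=f^\circ\prod_{v\in P}(1-\xi_v).
\end{equation}
By \eqref{fv}, $f^\circ\xi_\ga$ is admissible of level $\ga$ for each
product $\ga$ of distinct primes in $P$. Put
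$\gamma_v=\mm_v(\xi_v)/\mm_v(f_v^\circ)$. Then $0\leq\gamma_v\leq q_v^{-1}$,
$\mm(f^\circ)\asymp1$ and
\[
\mm(f^\circ\xi_\ga)=\mm(f^\circ)\gamma_\ga,\qquad
\mm(f^\flat)=\mm(f^\circ)\prod_{v\in P}(1-\gamma_v).
\]
By \eqref{msize} we may replace $\mm(f)$ by $\mm(f^\flat)$ in the
statement, and $\mm(f^\flat)\gg1/\log X$. We distinguish three ranges of
$u$.

\emph{The range $u>\log\log X$.} Let
\[
\alpha=\min\{\delta-\ep,\ \log(u\log u)/\log z\}.
\]
Expand \eqref{factor} completely and apply Proposition \ref{typeI} with
$\sigma=1-\alpha$. By Lemma \ref{rankin} the relative error is
\[
\ll X^{-\alpha}(\log X)^{O(1)}\prod_{v\in P}(1+2q_v^{\alpha-1})
\ll X^{-\alpha}(\log X)^{O(1)}
\exp\Big(O\Big(\frac{z^\alpha}{\alpha\log z}\Big)\Big).
\]
If $z^\alpha=u\log u$ then this is $(u\log u)^{-u}e^{O(u)}$, since
$\log X<e^u$. Otherwise $\alpha=\delta-\ep$ and $z^\alpha<u\log u$. Then
$z^\alpha/(\alpha\log z)\ll\min\{z^{1/2},u\}=o(\log X)$, and the error is
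$O(X^{-\delta+2\ep})$.

For the other ranges let $P'=\{v\in P\mid q_v\leq Z\}$, where $Z$ and
$\nu$ are as in Lemma \ref{fundamental} and $Z^\nu\leq X$. Apply that
lemma to the numbers $\xi_v(\chi_v)$ and to the numbers $\gamma_v$, and
use Proposition \ref{typeI} with $\sigma=1-\delta/2$. We obtain
\begin{equation}\label{sieved}
\begin{aligned}
\Sigma\Big(f^\circ\prod_{v\in P'}(1-\xi_v)\Big)
&=\big(1+O(\varrho(\nu))\big)\,\mm(f^\circ)X\prod_{v\in P'}(1-\gamma_v)\\
&\quad+O\big(X(Z^\nu/X)^{\delta/2}(\log X)^{O(1)}\big).
\end{aligned}
\end{equation}

\emph{The range $13<u\leq\log\log X$.} Take $Z=z^{1+1/u}$ and
$Z^\nu=X^{1-1/u}$, so that $u-2\leq\nu\leq u$. Replacing $P'$ by $P$
changes the left side of \eqref{sieved} by at most
$\sum_{v\in P\setminus P'}\Sigma(f^\circ\xi_v)$. By Proposition
\ref{typeI} with $\sigma=1$, this is $O(X(\log X)^{O(1)}t/Z)$. It changes
the main term by $O(Xt/Z)$, and $t/Z\leq X^{-1/u^2}$. These errors and
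the last term of \eqref{sieved} are all $O(X\exp(-\sqrt{\log X}))$, which
is $O(\mm(f^\flat)X\varrho(u))$ in this range. Finally
$\varrho(\nu)\ll\varrho(u)$ after enlarging $c$.

\emph{The range $1\leq u\leq13$.} Here we need only show that
$\Sigma(f^\flat)\ll\mm(f^\flat)X$. Take $Z=X^{1/22}$ and $\nu=11$. The
left side of \eqref{sieved} is at least $\Sigma(f^\flat)$. The right side
is $O(\mm(f^\flat)X)$, because
\[
\sum_{v\in P\setminus P'}\gamma_v\leq\sum_{Z<q_v\leq X}q_v^{-1}+t/X\ll1.
\qedhere
\]
\end{proof}

\section{The places of large norm}\label{large}

We now prove Proposition \ref{tail}. Put $\lambda=\Lambda(D)$ and define
$Y$ by $\log Y=(5\log X+\lambda)^3$. For $\chi\in\cX(X)$ let
\[
b_\chi=\sum_{y<q_v\leq Y}\frac{\eta(v)\chi(v)}{q_v},\qquad
B=\sum_{y<q_v\leq Y}\frac1{q_v}\leq3\log\lambda+O(1).
\]
Such a $\chi$ is unramified at every $v$ with $q_v>y$. Apply Lemma
\ref{L1}(1) to $\chi$, with $Q=X^4$ and the truncation point $y$. Apply it
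also to $\chi\eta$, with $Q=DX$ and the truncation point $Y$. This gives
\begin{equation}\label{expb}
f(\chi)=f^\flat(\chi)e^{b_\chi}(1+O(X^{-10}))
\end{equation}
for all $\chi\neq1,\eta$ in $\cX(X)$, with at most two exceptions. Under
(Z) there are none.

Consider the vectors $(\chi(v)q_v^{-1/2})_{y<q_v\leq Y}$ for
$\chi\in\cX(X)$. Their Gram matrix has entries
$\sum_{y<q_v\leq Y}(\chi\chi')(v)/q_v$, all at most $B$ in modulus. By
Lemma \ref{L1}(1), all but at most two entries in each row are
$O(X^{-10})$. So the matrix has norm at most $2B+O(1)$. The number
$b_\chi$ is the inner product of the vector of $\chi$ with
$(\eta(v)q_v^{-1/2})$, whose squared length is at most $B$. Hence
\begin{equation}\label{bessel}
\sum_{\chi\in\cX(X)}b_\chi^2\leq B(2B+O(1))\ll(\log2\lambda)^2.
\end{equation}

Let $\cB$ consist of $1$, $\eta$, the exceptions to \eqref{expb}, and the
$\chi\in\cX(X)$ with $|b_\chi|>\frac\ep2\log2\lambda$. By \eqref{bessel},
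$\#\cB\ll\ep^{-2}$. For the other $\chi\in\cX(X)$, \eqref{expb} gives
\[
|f(\chi)-f^\flat(\chi)|\ll(\log X)^6\lambda^{\ep/2}(|b_\chi|+X^{-10}).
\]
By \eqref{bessel} and the Cauchy--Schwarz inequality,
$\sum_\chi|b_\chi|\ll X^{1/2}\log2\lambda$. This proves Proposition
\ref{tail} and completes the proof of Theorem \ref{main}.

\section{Lower bounds for the error term}\label{sec-lower}

It remains to prove Theorem \ref{lower}. For part (1) we construct
several fields $\kt$ whose sums satisfy a linear relation which their
main terms do not satisfy.

\begin{proof}[Proof of Theorem \ref{lower}(1)]
Fix an integer $m>u$, a number $u'$ with $u<u'<m$, and a large number
$y_0$. Put $\beta=(u'/m)^{1/m}$ and $\log z_j=\beta^{-j}(\log X)/m$, so
that $z_0=X^{1/m}$ and $z_m=X^{1/u'}$. For $1\leq j\leq m$ let
$P_j=\{v\mid z_{j-1}<q_v\leq z_j\}$. By Mertens' theorem,
$\prod_{v\in P_j}(1-q_v^{-1})\to\beta$ as $X\to\infty$.

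For $J\subseteq\{1,\dots,m\}$ let $P_J=\bigcup_{j\in J}P_j$. For large $X$
there is a character $\eta_J\in\cX$ which is trivial at all places of
$S(y_0)$, and is ramified exactly at $P_J$ and at one further place $p$
with $X<q_p\leq2X$. Indeed, by Lemma \ref{param} this only prescribes the
Frobenius element of $p$ in the fixed Kummer extension generated by the
square roots of $U_{S(y_0)}$, so Chebotarev's theorem provides $p$. Since
$\log C(\eta_J)\ll X^{1/u'}$, the corresponding field $\kt_J$ lies in
$\cK(D,t)$. We attach a subscript $J$ to the functions formed with
$\eta_J$.

Let $g$ be the product of the factors of $f_J$ at the places of $S(y_0)$.
It does not depend on $J$. The functions $g$, $g^2$, $gf_J^\circ$ and
$(f_J^\circ)^2$ are admissible of level $1$, with $A$ independent of
$y_0$. On the last three, $\mm$ takes values which differ by
$O(y_0^{-1})$. So Proposition \ref{typeI} gives
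\begin{equation}\label{L2}
\Sigma\big((f_J^\circ-g)^2\big)=O(Xy_0^{-1})+o(X).
\end{equation}
Let $\one_J$ be the characteristic function of the $\chi$ which are
unramified on $P_J$. On $\cX(X)$, the product in \eqref{factor} equals
$\one_J+O(X^{-1/m})$. Since $u>1$, Proposition \ref{tail} and Lemma
\ref{single} show that $\Sigma(f_J)=\Sigma(f_J^\flat)+o(X)$. With
\eqref{L2} and the Cauchy--Schwarz inequality, we obtain
\[
\Sigma(f_J)=\Sigma(g\one_J)+O(Xy_0^{-1/2})+o(X).
\]
We also have $\mm(g)\asymp1$ and
\[
\mm(f_J)=\mm(g)\beta^{\#J}\big(1+O(y_0^{-1})+o(1)\big).
\]

A character which ramifies somewhere in every $P_j$ has
$C(\chi)>z_0^m=X$. Hence $\sum_J(-1)^{\#J}\one_J=0$ on $\cX(X)$, and so
\[
\sum_J(-\beta)^{\#J}\cR(X,\kt_J)=O(2^my_0^{-1/2})+o(1).
\]
Since $|\cR(X,\kt_J)-1|\leq\cE(X,D,t)$, it follows that
\[
(1-\beta)^m\leq(1+\beta)^m\cE(X,D,t)+O(2^my_0^{-1/2})+o(1).
\]
Let $X\to\infty$, then $y_0\to\infty$, and then $u'\to u$. We obtain
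\[
\liminf_{X\to\infty}\cE(X,D,t)\geq\Big(\tanh\frac{\log(m/u)}{2m}\Big)^m.
\]
Finally take $m=\lceil u+u/\log2u\rceil$. The hyperbolic tangent is then
$\gg(u\log2u)^{-1}$, and $(u\log2u)^{m-u}=e^{O(u)}$.
\end{proof}

For parts (2) and (3) we need characters with a prescribed behavior at
small places.

\begin{lem}\label{construct}
Assume {\rm(Z)} and fix $0<b_1<b_2$. Let $Q$ be large,
$T=S(\sqrt{\log Q})$ and $\theta\in\prod_{v\in T}\cX_v$. Let $\cP$ be the
set of $\psi\in\cX$ which agree with $\theta$ on $T$ and ramify outside
$T$ at exactly one place $p$, where $b_1Q<q_p\leq b_2Q$. Then $\cP$ is
not empty. If $\psi$ is given the weight $\log q_p$, then $\psi(v)$ has
mean $O(Q^{-c})$ over $\cP$ for each $v\notin T$ with $q_v\leq b_1Q$.
\end{lem}
\begin{proof}
By Lemma \ref{param}, the places $p$ which occur have characteristic
function $2^{-\#T}\sum_{a\in U_T}\theta(a)\kappa_a(p)$. Here
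$2^{\#T}=Q^{o(1)}$ and $C(\kappa_a)=Q^{o(1)}$. By the prime ideal theorem
and \eqref{pntZ}, the total weight is
\[
2^{-\#T}(b_2-b_1+o(1))Q+O(Q^{1-c})=Q^{1-o(1)}.
\]
Let $\varpi$ generate $\gp_v\co_T$. Since $\psi$ is trivial on
$k^\times$, we have $\psi(v)=\theta(\varpi)\kappa_\varpi(p)$. Each
$\kappa_{a\varpi}$ is a non-trivial element of $\cX(Q^2)$. So the
weighted sum of $\psi(v)$ is $O(Q^{1-c})$, again by \eqref{pntZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(2)]
Apply Lemma \ref{construct} with $Q=X$, taking $\theta_v\in\Omega_v$ for
$v\in S$ and $\theta_v=1$ otherwise. For suitable $b_1$ and $b_2$ we get
$\chi_0\in\cX(X)$ with $\one_\Omega(\chi_0)=1$ and $W(C(\chi_0)/X)\gg1$.
By Lemma \ref{L1}(3), $L(1,\chi_0)\gg\log\log X$.

Apply the lemma again with $Q=D$, $b_1=\frac12$ and $b_2=1$. This time
take $\theta_v=\chi_{0,v}$ at the finite places where $\chi_0$ is
unramified, and $\theta_v=1$ at all other places of $T$. We get a
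character $\eta$ with $\kt\in\cK(D,1)$ and $w(\chi_0)=1$. Moreover
$(\chi_0\eta)(v)=1$ for all but $O(1)$ places with
$q_v\leq\sqrt{\log D}$. As $X\leq D$, Lemma \ref{L1}(3) gives
$L(1,\chi_0\eta)\gg\log\log D$.

We have $\mm(f)\asymp1$ and $f\geq0$. Theorem \ref{prelim}, with $t=3$ and
$\chi_0\in\cB$, therefore gives
\[
\cR(X,\kt)-1\geq c\,\frac{\log\log X\log\log D}X
-O\big(X^{-\delta+\ep}(\log\log D)^\ep\big).
\]
If $\ep=\delta/4$ and $\log\log D\geq X^{1-\delta/2}$, the first term
dominates for large $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(3)]
Here $\log D=y^4$. For $\chi\in\cX(X)$ put
\[
g(\chi)=\one_\Omega(\chi)L(\chi;y)^2,\qquad
a_\chi=W(C(\chi)/X)g(\chi),
\]
and define
\[
G(v)=\sum_{\chi\in\cX(X)}a_\chi\chi(v),\qquad
M_j=\sum_{y<q_v\leq y^2}\frac{|G(v)|^j}{q_v}.
\]
We have $0\leq a_\chi\ll(\log X)^6$. By Proposition \ref{typeI},
$\sum a_\chi\asymp X$, and so $\sum a_\chi^2\gg X$.

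For $\psi\in\cX(X^4)$, the sum $\sum_{y<q_v\leq y^2}\psi(v)/q_v$ is
$\log2+o(1)$ if $\psi=1$. Otherwise it is $O(X^{-10})$, by Lemma
\ref{L1}(1). Hence $M_2\gg X$. If four elements of $\cX(X)$ have product
$1$, then the product of the parts of their conductors prime to $S$ is
the square of an ideal of norm at most $X^2$. So there are
$O(X^{2+\ep})$ such quadruples, and $M_4\ll X^{2+\ep}$. By H\"older's
inequality,
\[
M_1\geq M_2^{3/2}M_4^{-1/2}\gg X^{1/2-\ep}.
\]

Let $\cP_+$ and $\cP_-$ be the sets given by Lemma \ref{construct} with
$Q=D$, $b_1=\frac12$, $b_2=1$ and the following $\theta$. For $v\in S(y)$
take $\theta_v=1$. For $y<q_v\leq y^2$ take $\theta_v$ unramified, with
$\theta_v(v)G(v)=\pm|G(v)|$. Each $\eta\in\cP_\pm$ gives a field in
$\cK(D,1)$ with $f^\flat=g$ and $\mm(f)=\mm(g)(1+O(1/y))$.

In the notation of section \ref{large} we have $y^2<Y<D/2$ and
$|b_\chi|\leq B\ll\log\log X$. Thus
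$e^{b_\chi}=1+b_\chi+O(b_\chi^2(\log X)^{O(1)})$. By \eqref{expb} and
\eqref{bessel},
\[
\Sigma(f)=\sum_\chi a_\chi\pm M_1
+\sum_{y^2<q_v\leq Y}\frac{\eta(v)G(v)}{q_v}+O(X^\ep).
\]
By Lemma \ref{construct}, the sum over $v$ has mean $O(1)$ over
$\cP_\pm$. So the means of $\cR(X,\kt)$ over $\cP_+$ and $\cP_-$ differ by
\[
\frac{2M_1+O(X^\ep)}{\mm(g)X}\gg X^{-1/2-\ep}.
\]
This difference is at most $2\cE(X,D,1)$, which completes the proof.
\end{proof}

\end{document}
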